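\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{exap}{Example}[section]
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\pf}{\noindent{\bf Proof}: }
\newcommand{\epf}{\hfill$\diamond$\medskip}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1}: }
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\hM}{\widehat M}
\newcommand{\qv}{\langle M\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Integrals of $p,q$-variation Paths against Local Times:\\ the Exact Range of Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p,q\ge1$ and $1\le\gamma<2$. Consider deterministic functions $g(s,x)$ of bounded $p,q$-variation in $(s,x)$ whose $\gamma$-variation in $x$ is bounded uniformly in $s$. We prove that the Riemann sums of $\int_{-\infty}^{\infty}\int_0^t g(s,x)\,d_{s,x}L_s^x$ converge almost surely, over all partitions, for every such $g$ and the local time $L$ of every continuous semimartingale, if and only if
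\[
2q+1>pq\qquad\text{and}\qquad pq+2\gamma<6 .
\]
Nothing is assumed about the jumps of $g$. The generalized It\^o formula follows in the same range. For $q=1$ and $\gamma\le3/2$ this raises the bound $p<3/2$ of Feng and Zhao to the optimal bound $p<3$. The necessity of the second inequality shows that their condition $2q+1>2pq$ is not sufficient when $q$ is large.
\end{abstract}

\section{Introduction}

When a function has no second space derivative, local time takes over the role of the second order term in It\^o's formula. For a continuous semimartingale $X$ with local time $L$, one expects
\begin{equation}\label{ito}
\begin{split}
f(t,X_t)={}&f(0,X_0)+\int_0^t\frac{\partial^-}{\partial s}f(s,X_s)\,ds+\int_0^t\nabla^-f(s,X_s)\,dX_s\\
&-\int_{-\infty}^{\infty}\int_0^t\nabla^-f(s,x)\,d_{s,x}L_s^x .
\end{split}
\end{equation}
The formulae of Tanaka and Meyer are special cases. The difficulty lies in the meaning of the last term. It was constructed by stochastic integration by Bouleau and Yor \cite{BY} for time independent $f$, and by Eisenbaum \cite{Ei} for Brownian motion. Lowther \cite{Lo} studied the corresponding remainder for nondifferentiable functions of general semimartingales. Elworthy, Truman and Zhao \cite{ETZ} gave a pathwise formula, by Lebesgue--Stieltjes integration, for $\nabla^-f$ of bounded variation; see also Wilson \cite{Wi}.

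Feng and Zhao \cite{FZ} went beyond bounded variation by means of Young's integration theory \cite{Y1,Y2}. Write $\Delta g(I\times J)$ for the double increment of $g$ over the corners of a rectangle. In their terminology, $g:[0,T]\times\R\to\R$ is of \emph{bounded $p,q$-variation} if
\begin{equation}\label{pq}
\sup\sum_j\Big(\sum_i\big|\Delta g([s_i,s_{i+1}]\times[x_j,x_{j+1}])\big|^p\Big)^q<\infty ,
\end{equation}
and of \emph{bounded $\gamma$-variation in $x$ uniformly in $s$} if
\begin{equation}\label{ga}
\sup_s\,\sup\sum_j|g(s,x_{j+1})-g(s,x_j)|^\gamma<\infty .
\end{equation}
The suprema are over partitions of $[0,T]$ and of an arbitrary fixed compact interval. We denote by $\mathcal V(p,q,\gamma)$ the class of functions with both properties. Throughout, $p,q\ge1$ and $1\le\gamma<2$. The integral is to be the limit of
\begin{equation}\label{sum}
S(g;\Pi)=\sum_{i,j}g(s_i,x_j)\,\Delta L\big((s_i,s_{i+1}]\times(x_j,x_{j+1}]\big),
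\end{equation}
where $\Pi=\pi\times\pi'$ consists of a partition $\pi=\{s_i\}$ of $[0,t]$ and a locally finite partition $\pi'=\{x_j\}$ of $\R$ of mesh at most $1$. For each path the limit is taken over all partitions, so the partition may depend on the whole path. Theorem 4.3 of \cite{FZ} asserts (\ref{ito}) when $\nabla^-f\in\mathcal V(p,q,\gamma)$ satisfies a ``finite large jump condition'' and
\begin{equation}\label{old}
2q+1>2pq .
\end{equation}

Later, Feng and Zhao \cite{FZ2} treated time independent integrands with $\gamma<3$, using rough path integrals in place of Riemann sums. In the time dependent case, Ohashi and Simas \cite{OS} and Ohashi, Shamarova and Shamarov \cite{OSS} used Young's condition $|\Delta g(I\times J)|\le C|I|^a|J|^{a'}$ with $a+2a'>2$. For Brownian motion, \cite{OSS} also covers (\ref{pq}) with $p<4/3$ and $pq<2$. These two papers allow random integrands.

In this paper we find the exact condition for the problem of \cite{FZ}. It is
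\begin{equation}\label{new}
2q+1>pq\qquad\text{and}\qquad pq+2\gamma<6 .
\end{equation}
Under (\ref{new}) the sums (\ref{sum}) converge almost surely for every $g\in\mathcal V(p,q,\gamma)$ and every continuous semimartingale (Theorem \ref{main}), and (\ref{ito}) holds (Theorem \ref{itothm}). The large jump condition is not needed, and the partitions need not contain any prescribed points. Whenever (\ref{new}) fails, the cases of equality included, the sums diverge with positive probability for Brownian motion and some continuous $g\in\mathcal V(p,q,\gamma)$ (Theorem \ref{sharp}).

To compare the two conditions, take first $q=1$. Then (\ref{old}) reads $p<3/2$, while (\ref{new}) reads $p<\min\{3,6-2\gamma\}$, which always includes $p=2$. For $q\le3/2$, (\ref{old}) implies (\ref{new}). For large $q$ it does not, and there the assertion of \cite{FZ} has to be corrected. For instance, it fails for $p=\gamma=1$, $q=5$ and some $f\in C^1$ (Remark \ref{gap}).

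Our proof does not use a two-parameter Young inequality. We expand $g$ in step functions and count how often $X$ passes near their corners. The main tool is Lemma \ref{coll}: if $X$ is likely to visit many given points of space-time, then it often meets an independent copy of itself, and this is limited by the local time of the difference. The approximation along level sets of a variation function goes back to Young and is also used in \cite{FZ}. Lemma \ref{rows} is a mixed-exponent version of a comparison due to Friz and Victoir \cite{FV}.

We should make the scope clear. The integrand is deterministic, as in \cite{FZ}, and the null set may depend on it. On the boundary of (\ref{new}) our counterexample concerns the integral only. Strictly outside, it is also the derivative of a $C^1$ function.

\section{Local time and visits to given points}

Let $X=X_0+M+V$ be a continuous semimartingale on $[0,T]$, under the usual conditions. Here $M$ is a local martingale and $V$ has total variation process $|V|$. As in \cite{FZ}, local time is normalized by
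\[
L_t^x=(X_t-x)^+-(X_0-x)^+-\int_0^t1_{\{X_s>x\}}dX_s .
\]
For $J=(x,y]$ put $\hM^J_t=\int_0^t1_J(X_s)dM_s$. By \cite[Ch.~VI, \S1]{RY}, $\hM$ has a version continuous in $(t,x,y)$, and $L$ has a version such that, almost surely, for all $s<t$ and $J$,
\begin{gather}
\Delta L((s,t]\times J)=\hM_t^J-\hM_s^J+\int_s^t1_J(X_v)dV_v-\int_{X_s}^{X_t}1_J(x)dx,\label{tan}\\
\int_s^t1_J(X_v)d\qv_v=2\int_J(L_t^x-L_s^x)dx.\label{occ}
\end{gather}
This version is continuous in $t$ uniformly in $x$, and right continuous in $x$ uniformly in $t$. Each $L^x$ is nondecreasing, and is constant on intervals where $X\ne x$.

By localization and scaling we may assume in Sections 2 and 4 that
\[
|X|<1,\qquad \qv_T<1,\qquad |V|_T<1 .
\]
We extend all processes to $[-1,T+1]$, constant before $0$ and after $T$.

For $n\ge0$ write $\delta=2^{-n}$. Let $\T_n$ consist of $-1$, $T+1$, the first times at which $\qv$ reaches the positive multiples of $\delta^2$, and the first times at which $|V|$ reaches the positive multiples of $\delta$. Listed in increasing order and padded by $T+1$, these points are stopping times. The intervals $[\tau,\tau')$ between consecutive points are called \emph{$n$-cells}. There is one $0$-cell, there are at most $2\delta^{-2}$ $n$-cells, and each $n$-cell is a union of at most five $(n+1)$-cells. On an $n$-cell, $\qv$ grows by at most $\delta^2$ and $|V|$ by at most $\delta$.

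\begin{lem}\label{mod}
Let $0<\eps<1/4$. There is an almost surely finite $K$ such that, for all $n$, all $J$, and all $s,t$ in the closure of one $n$-cell,
\begin{equation}\label{modM}
|\hM^J_t-\hM^J_s|\le K\big(\delta(|J|\wedge\delta)\big)^{1/2-\eps}.
\end{equation}
\end{lem}
\pf We may take $J\subset(-1,1]$. By Tanaka's formula and the Burkholder--Davis--Gundy inequality, the increment of $L^x$ over the $i$-th $n$-cell has $L^k$ norm at most $C_k\delta$. By (\ref{occ}) and the same inequality, the oscillation of $\hM^J$ over this cell has $L^k$ norm at most $C_k(\delta(|J|\wedge\delta))^{1/2}$.

Consider the intervals $J$ with endpoints in $\delta\Z$, and the dyadic intervals shorter than $\delta$. There are at most $C4^{n+l}$ pairs $(i,J)$ with $|J|\wedge\delta=2^{-l}$. For each pair, the oscillation exceeds $2^{-(n+l)(1/2-\eps)}$ with probability at most $C_k2^{-k\eps(n+l)}$. Taking $k\eps>2$, the Borel--Cantelli lemma gives (\ref{modM}) for these intervals.

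Up to its endpoints, any $J$ is a disjoint union of at most one interval of the first kind and at most two dyadic intervals of each length not exceeding $|J|\wedge\delta$. The continuity of $\hM$ and a geometric series finish the proof.\epf

The best constant in (\ref{modM}) up to time $t$ is adapted, nondecreasing and left continuous in $t$. So, after a further localization, \emph{we assume that $K$ is deterministic}. Put $w=w_n=2(K+1)\delta^{1-2\eps}$. For $s<t$ in the closure of an $n$-cell we then have
\begin{equation}\label{w}
|X_t-X_s|\le w,\qquad L^x_t-L^x_s\le w,\qquad \int_s^t1_J(X_v)d\qv_v\le\min\{2w|J|,\delta^2\}.
\end{equation}

\begin{lem}\label{coll}
Let $\theta\ge w$ and let $\sigma$ be a stopping time. For $z\in\theta\Z$ let $D_z\subset[0,T]$ be finite and deterministic. Let $Z_z$ be the number of $n$-cells that begin at or after $\sigma$ and contain a time $t\in D_z$ with $|X_t-z|\le3\theta$. Then, with an absolute constant $C$,
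\begin{equation}\label{colleq}
\sum_{z:\,D_z\neq\emptyset}\frac{E[Z_z\,|\,\F_\sigma]^2}{\#D_z}\le C\theta\delta^{-2}\qquad a.s.
\end{equation}
\end{lem}
\pf Only finitely many $z$ contribute, and (\ref{colleq}) says that a conditional mean lies in a closed convex set. It therefore suffices to prove the bound with $E[Z_z|G]$ in place of $E[Z_z|\F_\sigma]$, for every $G\in\F_\sigma$ of positive probability. We work under $P(\,\cdot\,|G)$. Then $Y_t=X_{t\vee\sigma}$ is a semimartingale for $(\F_{t\vee\sigma})$, with martingale part $M_{t\vee\sigma}-M_\sigma$. Put $\T=\T_n\cap(\sigma,T+1]$.

Write $D_z=\{t_1<\dots<t_m\}$ and $t_{m+1}=T+1$, and let
\[
H^z_k=\big\{|Y_{t_k}-z|\le4\theta,\ (t_k,t_{k+1}]\cap\T\ne\emptyset\big\}.
\]
If a cell is counted in $Z_z$ and $t_k$ is the last point of $D_z$ in it, then $H^z_k$ occurs. Hence $(EZ_z)^2\le\#D_z\sum_kP(H_k^z)^2$.

Let $(Y',\T')$ be an independent copy of $(Y,\T)$. Suppose that $H^z_k$ occurs for both copies, and let $\tau$ be the first point of $\T\cup\T'$ after $t_k$. Then $\tau\le t_{k+1}$, and by (\ref{w}) both $Y_\tau$ and $Y'_\tau$ are within $5\theta$ of $z$. A given $\tau$ arises from at most $11$ pairs $(z,k)$. Therefore
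\begin{equation}\label{meet}
\sum_{z,k}P(H^z_k)^2\le11\,E\,\#\{\tau\in\T\cup\T':|Y_\tau-Y'_\tau|\le10\theta\}.
\end{equation}
For all but $C/\delta$ of the points $\tau$ counted here, $\tau$ and its next two successors $\tau'<\tau''$ in $\T\cup\T'$ are hitting times for the two brackets. Two of the three belong to the same bracket. Since $\langle Y-Y'\rangle=\langle Y\rangle+\langle Y'\rangle$, this process grows by at least $\delta^2$ on $[\tau,\tau'']$, and $|Y-Y'|\le14\theta$ there. So the number in (\ref{meet}) is at most
\[
\frac C\delta+\frac2{\delta^2}\int1_{\{|Y-Y'|\le14\theta\}}\,d\langle Y-Y'\rangle .
\]
By Tanaka's formula the expected local time of $Y-Y'$ is bounded by an absolute constant at every level. The integral thus has mean at most $C\theta$. As $\theta\ge\delta$, the lemma follows.\epf

We need two consequences. The first counts all the given points near the path.

\begin{lem}\label{count1}
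Let $\theta\ge w$, and fix a deterministic list of at most $N$ points $(t,x)\in[0,T]\times\R$. For an $n$-cell $I$, let $\nu_I$ be the number of listed points with $t\in I$ and $|X_t-x|\le\theta$. Then
\[
E\sum_I\sqrt{\nu_I}\le C\log(2N)\,\delta^{-1}\sqrt{N\theta}.
\]
\end{lem}
\pf Assign each point to a $z\in\theta\Z$ nearest to $x$, and split $\nu_I=\sum_z\nu_{I,z}$ accordingly. Let $a\ge1$ be a power of two. Order the points assigned to $z$ by time, and let $D_z$ be the set of times of those whose rank is divisible by $a$. Then $\sum_z\#D_z\le N/a$. If $\nu_{I,z}\ge a$, then $I$ contains a time of $D_z$, and $X$ is within $3\theta$ of $z$ at that time. Lemma \ref{coll} and the Cauchy--Schwarz inequality give
\[
E\,\#\{(I,z):\nu_{I,z}\ge a\}\le C\delta^{-1}\sqrt{N\theta/a}.
\]
Multiply by $\sqrt{2a}$ and sum over $a\le N$.\epf

The second consequence lets us choose among many sets of times after seeing the path. Given $Q\ge2$, we write $a\lesssim a'$ for $a\le CQ^{c\eps}a'$, where $c$ is absolute and $C$ depends only on $K$ and $\eps$. Thus $\log Q\lesssim1$, and $w\lesssim\delta$ when $\delta\ge Q^{-3}$.

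\begin{lem}\label{count2}
Let $1\le W,A\le Q$ and $\delta\ge Q^{-3}$. Let $D^1,\dots,D^W\subset[0,T]$ be deterministic sets of at most $A$ points each. For $z\in w\Z$, let $Z_{k,z}$ be the number of $n$-cells containing a time $t\in D^k$ with $|X_t-z|\le3w$. Then
\[
E\sum_z\max_kZ_{k,z}^2\lesssim\sqrt A\,\delta^{-2}.
\]
\end{lem}
\pf At most $C/\delta$ values of $z$ contribute. Let $n'\le n$ and $\rho=2^{-n'}$. Inside one $n'$-cell, all but $C\rho/\delta$ of the $n$-cells have bracket increment exactly $\delta^2$. On a counted cell $|X-z|\le4w$. So by (\ref{w}), one $n'$-cell contributes at most
\[
\ell:=C\rho/\delta+16\,w\,w_{n'}\delta^{-2}\lesssim\rho/\delta
\]
to $Z_{k,z}$. If $A\delta^2\ge1$, take $n'=0$; the sum is then $\lesssim\delta^{-3}\le\sqrt A\delta^{-2}$. Otherwise choose $n'\le n$ with $\rho\le(A\delta^2)^{1/4}<2\rho$.

Let $\sigma_i$, $0\le i\le2\rho^{-2}$, be the points of $\T_{n'}$. Let $Z^i_{k,z}$ be the part of $Z_{k,z}$ due to cells beginning at or after $\sigma_i$, and put $U_z=\max_{i,k}E[Z^i_{k,z}|\F_{\sigma_i}]$. Apply Lemma \ref{coll} with $D_z=D^{k(z)}$, for each of the finitely many choices of $k(z)$, and sum over $i$. This gives
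\begin{equation}\label{U}
\sum_zU_z^2\lesssim A\delta^{-1}\rho^{-2}\qquad a.s.
\end{equation}

We compare $Z_{k,z}$ with $U_z$ by the classical iteration behind the John--Nirenberg inequality. Fix $k,z$ and $\lambda\ge\ell$. The sequence $Z_{k,z}-Z^i_{k,z}$ is adapted to $(\F_{\sigma_i})$, starts at $0$ and has increments in $[0,\lambda]$. Let $i_j$ be the first index at which it is at least $3j\lambda$. Let $G_j$ be the event that $i_j$ exists and $E[Z^i_{k,z}|\F_{\sigma_i}]\le\lambda$ for all $i\le i_j$. On $G_{j+1}\subset G_j$ we have $Z^{i_j}_{k,z}\ge2\lambda$. The conditional Markov inequality gives $P(G_{j+1})\le P(G_j)/2$, and so
\[
P(Z_{k,z}\ge3j\lambda,\ U_z\le\lambda)\le2^{-j}.
\]
Take $j=\lceil20\log_2Q\rceil$, and use this for all $k,z$ and all $\lambda=2^a\ell$ with $1\le2^a\le2Q$. Since $U_z\le Q$, outside an event of probability $CQ^{-10}$ we get $Z_{k,z}\le6j(\ell+U_z)$ for all $k,z$. On the exceptional event the sum to be estimated is at most $CQ^5$. By (\ref{U}), its mean is therefore
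\[
\lesssim\rho^2\delta^{-3}+A\delta^{-1}\rho^{-2}\le C\sqrt A\,\delta^{-2}.
\]
\epf

\section{Decomposition of $p,q$-variation paths}

This section is deterministic. Write $\|v\|_p$ for the $p$-variation seminorm of a function on $[0,T]$. In (\ref{pq}) one time partition serves all the space intervals. We first remove this restriction, at an arbitrarily small cost in the exponents. For $q=1$ this follows from \cite{FV}.

\begin{lem}\label{rows}
Let $g$ satisfy (\ref{pq}), and let $p_1>p$ and $r>pq$. Then
\[
\sup\sum_j\|g(\cdot,x_{j+1})-g(\cdot,x_j)\|_{p_1}^r<\infty,
\]
where the supremum is over all partitions of $[-3,3]$.
\end{lem}
\pf Fix a partition and put $g_j=g(\cdot,x_{j+1})-g(\cdot,x_j)$. Suppose that each of $W$ functions $g_j$ has its own $A$ non-overlapping intervals, on each of which its increment has modulus at least $\eta$. List all their endpoints in increasing order, and let $\pi_l$ consist of every $2^l$-th point, starting with the first. Each of the intervals is a union of intervals of the $\pi_l$, $0\le l\le\log_2(2WA)$, with at most two for each $l$. Minkowski's inequality and (\ref{pq}), applied to each $\pi_l$, give
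\begin{equation}\label{log}
\eta A^{1/p}W^{1/(pq)}\le C\log(2WA).
\end{equation}

Fix $p<p_2<p_1$ and $pq<r_2<r$. If $\|g_j\|_{p_1}>\lambda$, then for some power of two $A$ the function $g_j$ has $A$ non-overlapping increments of modulus at least $c\lambda A^{-1/p_2}$. Otherwise the $i$-th largest increment in any partition would be at most $c\lambda(i/2)^{-1/p_2}$, which for small $c$ gives $\|g_j\|_{p_1}\le\lambda$.

By (\ref{log}), the number of $j$ with a given $A$ is at most $C\lambda^{-r_2}A^{-c'}$, for some $c'>0$. Summing over $A$, we find $\#\{j:\|g_j\|_{p_1}>\lambda\}\le C\lambda^{-r_2}$. Since $\|g_j\|_{p_1}\le C$ and $r>r_2$, the lemma follows.\epf

\begin{defi}
A function $u(s,x)=\sum_{k=1}^Wu_k(s)1_{J_k}(x)$ is called elementary of type $(W,A,b)$ if

(i) the $J_k\subset[-4,4]$ are disjoint intervals, possibly degenerate or empty;

(ii) $|u_k|\le1$, $u_k=0$ outside $[0,T]$, and there is a set $D^k\subset[0,T]$ of at most $A$ points such that $u_k$ is constant on every interval that misses $D^k$;

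(iii) for each $s$, at most $b$ of the numbers $u_k(s)$ are nonzero.
\end{defi}

\begin{prop}\label{dec}
Let $g\in\mathcal V(p,q,\gamma)$, $p_1>p$ and $r>\max\{pq,\gamma\}$. There is a constant $C_0$ such that, on $[0,T]\times[-3,3]$,
\begin{equation}\label{series}
g(s,x)=g(s,-3)+C_0\sum_{m\ge0,\ l\ge1}\eta_{ml}\,u_{ml}(s,x),\qquad\eta_{ml}=2^{-m/r-l/p_1},
\end{equation}
where $u_{ml}$ is elementary of type $(2^m,2^{l+1},\eta_{ml}^{-\gamma})$.
\end{prop}
\pf By Lemma \ref{rows} and (\ref{ga}), the path $G(x)=g(\cdot,x)-g(\cdot,-3)$ has bounded $r$-variation for the norm $\|v\|=|v(0)|+\|v\|_{p_1}$. Let $\omega(x)$ be the $r$-th power of its $r$-variation on $[-3,x]$. Multiplying $g$ by a constant, we may assume that $\omega<1$ and that the supremum in (\ref{ga}) is at most $1$.

Call the nonempty sets $\omega^{-1}([j2^{-m},(j+1)2^{-m}))$ the intervals of generation $m$. Choose a point $x_J$ in each, starting with $-3$ in generation $0$ and keeping the point of the parent whenever it lies in $J$. The step functions $G_m=\sum_JG(x_J)1_J$ satisfy $G_0=0$ and $\|G(x)-G_m(x)\|\le2^{-m/r}$. Each parent has at most one child with a new point. So $G_{m+1}-G_m=\sum_Jv_J1_J$ has at most $2^m$ terms, and the $v_J$ are increments of $G$ inside distinct parents. Hence
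\begin{equation}\label{vJ}
\|v_J\|\le2^{-m/r},\qquad\sum_J|v_J(s)|^\gamma\le1\quad\text{for all }s.
\end{equation}

Fix $v=v_J$ and write $\eta=2^{-m/r-l/p_1}$. In the same way, the $p_1$-variation function of $v$ gives nested divisions of $[0,T]$ into at most $2^l$ intervals, on each of which $v$ oscillates by at most $\eta$. Pick a value of $v$ on each interval. Let $v^l$ equal this value there if its modulus exceeds $2\eta$, and $0$ otherwise.

Then $v^0=0$, $|v-v^l|\le3\eta$, and $v^l(s)\ne0$ implies $|v(s)|>\eta$. It follows that $|v^l-v^{l-1}|\le9\eta$, and that this difference vanishes where $|v|\le\eta$. Put
\[
u_{ml}=(9\eta_{ml})^{-1}\sum_J(v_J^l-v_J^{l-1})1_J .
\]
Property (iii) follows from (\ref{vJ}), and (\ref{series}) follows by telescoping.\epf

\section{The integral of local time and It\^o's formula}

The main estimate concerns one elementary function and all partitions at once.

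\begin{prop}\label{atom}
Let $u$ be elementary of type $(W,A,b)$, and let $Q=2WA$. There is a random variable $\Gamma$ such that $|S(u;\Pi)|\le\Gamma$ for all $t\le T$ and all partitions $\Pi$ of $[0,t]\times\R$, and
\begin{equation}\label{atomeq}
E\Gamma\lesssim b^{1/3}(WA)^{1/6}+\min\{W,\ W^{1/4}A^{3/8}\}.
\end{equation}
\end{prop}
\pf Let $\tilde J_k$ be the union of the intervals $(x_j,x_{j+1}]$ with $x_j\in J_k$. The $\tilde J_k$ are disjoint intervals in $[-4,5]$. If $\tilde J_k$ is nonempty, its closure contains the deterministic point $y_k=\sup J_k$. We have
\begin{equation}\label{Su}
S(u;\Pi)=\sum_k\sum_iu_k(s_i)\,\Delta L((s_i,s_{i+1}]\times\tilde J_k).
\end{equation}
Since $L$ is nondecreasing in time, $|S(u;\Pi)|\le2w_0W$. This proves the result when $A\ge W^2$, so assume $A<W^2$. We proceed in four steps.

\step1 \emph{Reduction to one scale in space and one in time.} Let $h$ run through the powers of two in $[1/W,16]$. Let $\mathcal K_h$ be the set of $k$ with $h/2<|\tilde J_k|\le h$; in the class with the smallest $h$ we also put all shorter nonempty intervals. Then $\#\mathcal K_h\le C/h$. Let $S_h(\pi)$ be the part of (\ref{Su}) with $k\in\mathcal K_h$.

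Add the point $-1$ to $\pi$, which does not change the sum. Let $\pi_n$ consist of the first and last points of $\pi$ in each $n$-cell. Then $\pi_n\subset\pi_{n+1}$ and $S_h(\pi_0)=0$. At most $WA$ pairs $(I,k)$, with $I$ an $n$-cell, satisfy $I\cap D^k\ne\emptyset$. So (\ref{w}) gives
\[
|S_h(\pi)-S_h(\pi_n)|\le4WAw_n,
\]
which is at most $C$ as soon as $2^{-n}\le Q^{-2}$.

An $n$-cell contains at most ten points of $\pi_{n+1}$. Hence $S_h(\pi_{n+1})-S_h(\pi_n)$ is a sum of at most nine expressions
\begin{equation}\label{R}
R=\sum_I\sum_{k\in\mathcal K_h}a_{I,k}\,\Delta L((t_I,t_I']\times\tilde J_k),\qquad a_{I,k}=u_k(t_I)-u_k(s_I),
\end{equation}
where $I$ runs through the $n$-cells and $s_I\le t_I\le t'_I$ lie in $I$. If $a_{I,k}\ne0$, then $I$ meets $D^k$. For a given $I$, at most $2b$ of the $a_{I,k}$ are nonzero.

There are at most $C\log^2Q$ pairs $(h,n)$ with $2^{-n}>Q^{-2}$. It therefore suffices to fix one pair and to bound all the expressions (\ref{R}), for all $\pi'$, by one random variable whose mean satisfies (\ref{atomeq}). Put
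\[
\theta=h+w,\qquad\bar h=h\wedge\delta,\qquad\text{so that}\qquad\theta\bar h\lesssim h\delta .
\]

\step2 \emph{A uniform martingale bound.} Consider functions
\[
H=\sum_{i=1}^d\sum_{j=1}^m\big(u_{k_j}(s_i')-u_{k_j}(s_i'')\big)1_{I_i'\times J_j'},\qquad d,m\le Q .
\]
Here the $I_i'\subset[-1,T]$ are disjoint, the $J'_j\subset[-4,5]$ are disjoint, and all these intervals are open on the left and closed on the right. The times $s_i',s_i''$ and the labels $k_j$ are arbitrary. Define $\hM(H)$ by linearity from $\hM(1_{(s,t]\times J})=\hM^J_t-\hM^J_s$, and put $v(H)=\int H(s,X_s)^2d\qv_s\le4$. We claim that, outside an event of probability at most $Q^{-2}$, all such $H$ satisfy
\begin{equation}\label{unif}
|\hM(H)|\lesssim1+\sqrt{(d+m)\,v(H)}.
\end{equation}

Choose $n_1$ with $Q^{-8}/2<2^{-n_1}\le Q^{-8}$. Round the endpoints of the $I'_i$ down to $\T_{n_1}$ and those of the $J'_j$ down to $2^{-n_1}\Z$, keeping the coefficients. There are at most $Q^2$ rectangles. By (\ref{modM}) and (\ref{w}), used with $n=n_1$ for time and $n=0$ for space, the rounding changes $\hM(H)$ by at most $C$ and $v(H)$ by at most $CQ^{-6}$. So it is enough to treat rounded functions.

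The vector $(u_k(s))_k$ takes at most $2WA+1$ values. A rounded $H$ is specified by $2d$ such vectors, the ranks in $\T_{n_1}$ of $2d$ times, $2m$ grid points and $m$ labels. There are at most $Q^{c(d+m)}$ specifications, with $c$ absolute. For each fixed specification, $H(s,X_s)$ is predictable and $\hM(H)=\int H(s,X_s)dM_s$. The exponential martingale inequality gives
\[
P\big(|\hM(H)|\ge\lambda,\ v(H)\le v\big)\le2e^{-\lambda^2/(2v)} .
\]
Use this for the powers of two $v\in[1/(2Q),4]$, with $\lambda^2=c'(d+m)v\log Q$ and $c'$ a large absolute constant. A union bound proves the claim. On the exceptional event we use $|S(u;\Pi)|\le2w_0W$, which adds at most $C$ to $E\Gamma$.

\step3 \emph{A bound for small $h$.} Define $\nu_I$ as in Lemma \ref{count1}, for the at most $WA$ points $(t,y_k)$ with $t\in D^k$. These numbers do not depend on $\Pi$. Call $(I,k)$ \emph{active} if $k\in\mathcal K_h$, $a_{I,k}\ne0$, and $X$ meets the closure of $\tilde J_k$ during the closure of $I$. In that case $|X_t-y_k|\le\theta$ for some $t\in I\cap D^k$. So $I$ belongs to at most $\min\{\nu_I,2b\}$ active pairs.

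Split $R$ into three parts by (\ref{tan}). Only active pairs contribute to any of them. The $dV$ part is at most $2$ in modulus. The $dx$ part is at most
\[
2\sum_I\min\{\nu_Ih,w\}\lesssim\sum_I\sqrt{\nu_I\bar h\delta}.
\]
For the martingale part, group the cells with $\nu_I\ge1$ according to the integer part of $\log_2\nu_I$, and apply (\ref{unif}) to each group with $m\le C/h$. By (\ref{w}), a cell contributes $\lesssim\bar h\delta\,(\nu_I\wedge b)$ to $v(H)$. As the $\nu_I$ in a group are comparable, we obtain $|R|\lesssim\Gamma_1$, where
\[
\Gamma_1=1+\sum_I\sqrt{\nu_I\bar h\delta}+\Big(\frac{\bar h\delta}h\sum_I(\nu_I\wedge b)\Big)^{1/2}.
\]
By Lemma \ref{count1}, the second term has mean $\lesssim(WA\theta\bar h/\delta)^{1/2}\lesssim\sqrt{WAh}$. For the third term we use $\bar h\delta/h\lesssim\delta^2/\theta\le\delta$, and bound $\nu_I\wedge b$ first by $b$ and then by $\sqrt{b\nu_I}$:
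\[
E\,\frac{\bar h\delta}h\sum_I(\nu_I\wedge b)\lesssim\min\Big\{\frac b\theta,\ \sqrt{bWA\theta}\Big\}\le b^{2/3}(WA)^{1/3}.
\]
Thus
\begin{equation}\label{G1}
E\Gamma_1\lesssim\sqrt{WAh}+b^{1/3}(WA)^{1/6}.
\end{equation}
For the smallest $h$ this is enough, because $\sqrt{WAh}\le\sqrt{2A}\le\sqrt2\,W^{1/4}A^{3/8}$.

\step4 \emph{A bound for large $h$.} In the other classes every interval has length more than $h/2$. By (\ref{tan}), (\ref{modM}) and (\ref{w}),
\[
|\Delta L((t_I,t'_I]\times\tilde J_k)|\lesssim\sqrt{\bar h\delta}+\int_I1_{\tilde J_k}(X_s)\,d|V|_s .
\]
The left side vanishes unless $X$ hits an endpoint of $\tilde J_k$ during $I$. Assign each endpoint to a nearest $z\in w\Z$. For a given endpoint, the number of cells in which it is hit and $a_{I,k}\ne0$ is at most the number $Z_{k,z}$ of Lemma \ref{count2}.

Let $m_z$ be the number of endpoints assigned to $z$. Then $m_z\le C\theta/h$ and $\sum_zm_z\le C/h$, so $\sum_zm_z^2\le C\theta/h^2$. By the Cauchy--Schwarz inequality, $|R|\lesssim\Gamma_2$, where
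\[
\Gamma_2=1+\frac{\sqrt{\bar h\delta\theta}}h\Big(\sum_z\max_kZ_{k,z}^2\Big)^{1/2}.
\]
Lemma \ref{count2} gives $E\Gamma_2\lesssim A^{1/4}h^{-1/2}$. We use whichever of $\Gamma_1$, $\Gamma_2$ has the smaller mean. Since
\[
\min\{\sqrt{WAh},\ A^{1/4}h^{-1/2}\}\le W^{1/4}A^{3/8},
\]
(\ref{atomeq}) follows from (\ref{G1}).\epf

\begin{thm}\label{main}
Let $X$ be a continuous semimartingale and let $g\in\mathcal V(p,q,\gamma)$, where $p,q\ge1$, $1\le\gamma<2$, $2q+1>pq$ and $pq+2\gamma<6$. Then there is a continuous adapted process
\[
\mathcal I_t(g)=\int_{-\infty}^{\infty}\int_0^tg(s,x)\,d_{s,x}L_s^x
\]
such that, almost surely,
\[
\lim_{\rho\to0}\ \sup_{t\le T}\ \sup_{\Pi}|S(g;\Pi)-\mathcal I_t(g)|=0,
\]
where $\Pi$ runs through all partitions of $[0,t]\times\R$ of mesh at most $\rho$.
\end{thm}
\pf Choose $p_1>p$ and $r>\max\{pq,\gamma\}$ such that
\[
p_1\le r,\qquad r+2\gamma<6,\qquad\kappa:=\frac2{p_1}+\frac1r>1 .
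\]
If $\gamma\le pq$ we can take them close to $p$ and $pq$, and otherwise we take $p_1=r\in(\gamma,2)$. In particular $r<4$.

Only points $x_j\in[-2,1]$ contribute to (\ref{sum}), and a function of $s$ alone has sum zero. So we may use (\ref{series}). Consider one term, with $W=2^m$, $A=2^{l+1}$, $\eta=\eta_{ml}$ and $b=\eta^{-\gamma}$. Then $W^{1/r}A^{1/p_1}\le2/\eta$. Since $p_1\le r$, we have $Q=2WA\le C\eta^{-r}$, and so
\begin{equation}\label{e1}
b^{1/3}(WA)^{1/6}\le C\eta^{-(r+2\gamma)/6}.
\end{equation}
If $A\ge W^2$, then $W\le C\eta^{-1/\kappa}$. If $A<W^2$, write $W=y\sqrt A$ with $y>1$. Then $(\sqrt A)^\kappa y^{1/r}\le2/\eta$, and so
\begin{equation}\label{e2}
W^{1/4}A^{3/8}=\sqrt A\,y^{1/4}\le C\eta^{-\max\{1/\kappa,\,r/4\}}.
\end{equation}
The numbers $(r+2\gamma)/6$, $1/\kappa$ and $r/4$ are all less than $1$. Fix $\eps$ small enough, depending only on the exponents, and localize as in Section 2. Proposition \ref{atom} then gives variables $\Gamma_{ml}$ and $\alpha>0$ with
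\begin{equation}\label{summ}
\eta_{ml}\,E\Gamma_{ml}\le C\eta_{ml}^{\alpha}.
\end{equation}
Hence $\sum\eta_{ml}\Gamma_{ml}<\infty$ almost surely, and the series for $S(g;\Pi)$ converges uniformly in $t$ and $\Pi$.

It remains to treat one elementary function, and so the indicator of one rectangle. Suppose its sides have endpoints $s\le s'$ and $x\le x'$. The sum $S$ is then the double increment of $L$ over another rectangle. The time endpoints of the latter are within $\rho$ of $s\wedge t$ and $s'\wedge t$. Its space endpoints lie in $[x,x+\rho]$ and $[x',x'+\rho]$. By the continuity properties of $L$, the sum converges uniformly in $t$ to $\Delta L((s\wedge t,s'\wedge t]\times(x,x'])$, which is continuous and adapted.\epf

\begin{rmk}\rm
The proof also works for $q<1$, provided $1\le pq<2$ and $2q+1>pq$. Treat $g(0,x)$ separately, so that we may take $\gamma=pq$ and $r<2$. When $A<W^2$, use $b=W$ and replace (\ref{e1}) by $W^{1/2}A^{1/6}\le\sqrt{Ay}\le C\eta^{-\max\{1/\kappa,\,r/2\}}$. Thus the deterministic integrands satisfying (\ref{ga}) and the condition $a+2a'>2$ of \cite{OS,OSS} are covered as well.
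\end{rmk}

\begin{thm}\label{itothm}
Let $X$ be a continuous semimartingale. Suppose that $f:[0,T]\times\R\to\R$ has the following properties.

(i) $f$ is absolutely continuous in each variable, and the left derivatives $\frac{\partial^-}{\partial t}f$ (for $t>0$) and $\nabla^-f$ exist and are locally bounded.

(ii) Both derivatives are left continuous in $x$, and $\nabla^-f$ is left continuous in $t$.

(iii) $\nabla^-f\in\mathcal V(p,q,\gamma)$, where $p,q\ge1$, $1\le\gamma<2$, $2q+1>pq$ and $pq+2\gamma<6$.

\noindent Then almost surely (\ref{ito}) holds for all $t\le T$, with the last integral given by Theorem \ref{main}.
\end{thm}
\pf We localize as before and write $g=\nabla^-f$, $k=\frac{\partial^-}{\partial t}f$. Both sides of (\ref{ito}) are continuous in $t$, so we fix $t$.

Suppose first that $k$ is continuous in $x$. For a deterministic partition, let $\underline s$ and $\underline x$ be the last division points strictly below $s$ and $x$. By (\ref{tan}),
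\[
S(g;\Pi)=\int_0^tg(\underline s,\underline{X_s})\,dX_s-\sum_i\int_{X_{s_i}}^{X_{s_{i+1}}}g(s_i,\underline x)\,dx .
\]
Let the space mesh tend to zero, and then the time mesh. The left side tends to $\mathcal I_t(g)$. By (ii) and dominated convergence, the stochastic integral tends in probability to $\int_0^tg(s,X_s)dX_s$. After the first limit the last sum becomes
\[
\sum_i\big(f(s_i,X_{s_{i+1}})-f(s_i,X_{s_i})\big)=f(t,X_t)-f(0,X_0)-\sum_i\int_{s_i}^{s_{i+1}}k(s,X_{s_{i+1}})\,ds .
\]
The sum on the right tends to $\int_0^tk(s,X_s)ds$. This proves (\ref{ito}) in the present case.

In general, write $F_\lambda(s,x)=\int_0^1F(s,x-\lambda y)dy$ for $0\le\lambda\le1$. By Minkowski's inequality $g_\lambda\in\mathcal V(p,q,\gamma)$. For $\lambda>0$ the function $k_\lambda$ is continuous in $x$, so (\ref{ito}) holds for $f_\lambda$. As $\lambda\to0$, the functions $f_\lambda,g_\lambda,k_\lambda$ tend to $f,g,k$ pointwise and locally boundedly. It remains to show that $\mathcal I_t(g_\lambda)\to\mathcal I_t(g)$ in probability.

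Write $g=g'+g''$, where $g'$ is a finite part of (\ref{series}), including $g(s,-3)$. A translate of $u_{ml}$ by at most $1$ in space is elementary of the same type. So by (\ref{summ}) and Fubini's theorem, $E|S(g''_\lambda;\Pi)|$ is at most a tail of the series $C\sum\eta_{ml}^\alpha$, for all $\lambda\in[0,1]$ and all deterministic $\Pi$. By Fatou's lemma the same bound holds for $E|\mathcal I_t(g''_\lambda)|$.

Finally, if $F$ is the indicator of a rectangle, as in the preceding proof, bounded convergence gives
\[
\mathcal I_t(F_\lambda)=\int_0^1\Delta L\big((s\wedge t,s'\wedge t]\times(x+\lambda y,x'+\lambda y]\big)dy .
\]
This tends to $\mathcal I_t(F)$ by right continuity. Hence $\mathcal I_t(g'_\lambda)\to\mathcal I_t(g')$, and the theorem follows.\epf

\begin{exap}\rm
Take $T=2\pi$ and $f(t,x)=\sum_{n\ge1}16^{-n}\sin(8^nt)\sin(4^nx)$. Then $f\in C^1$ and
\[
\nabla f(t,x)=\sum_{n\ge1}4^{-n}\sin(8^nt)\cos(4^nx).
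\]
The $n$-th term has $p,1$-variation seminorm $O(4^{-n}32^{n/p})$ and $\gamma$-variation seminorm $O(4^{-n}4^{n/\gamma})$. So Theorem \ref{itothm} applies with $q=1$, $5/2<p<3$ and $1<\gamma<3/2$.

On the other hand, $\nabla f(t,0)-\nabla f(t,2\pi/3)=\frac32\sum4^{-n}\sin(8^nt)$. The $k$-th Fourier coefficient of a function of bounded $p$-variation is $O(k^{-1/p})$, so (\ref{pq}) forces $p\ge3/2$. Hence (\ref{old}) cannot be met with any $q$.
\end{exap}

\section{Necessity of the conditions}

In this section $X=B$ is a standard Brownian motion, $t=T=1$, $r=pq$, and
\[
\beta=\max\Big\{1-\frac2p-\frac1r,\ \frac{r+2\gamma-6}{6r}\Big\}.
\]
Condition (\ref{new}) fails exactly when $\beta\ge0$, and in that case $r>2$. We first construct integrands on finite grids. Each has many nearly equal times, among which the partition can choose according to the position of $B$.

\begin{lem}\label{array}
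Suppose $\beta\ge0$. There are $c,C>0$ with the following property. Let $F$ be a finite union of closed intervals, possibly degenerate, of total length less than $c$. Then for arbitrarily large integers $W$ there are a finite set $D\subset[0,1]$ containing $0$ and $1$, and a function $a\ge0$ on $D\times W^{-1}\Z$, such that:

(i) $a(t,x)=0$ unless $t\in(0,1)\setminus F$ and $x\in[0,1)$;

(ii) $\sum_ta(t,x)^p\le W^{-p/r}$ for each $x$, and $\sum_xa(t,x)^\gamma\le C$ for each $t$;

(iii) with probability at least $c$, there are partitions $\Pi,\Pi'$ of mesh at most $W^{-c}$, with points in $D\times W^{-1}\Z$, for which $S(a;\Pi)\ge cW^\beta$ and $S(a;\Pi')=0$.
\end{lem}
\pf Let $m$ be large. Put $I_i=(i/m^2,(i+1)/m^2]$ for $1\le i<m^2$, and $\Sigma_z=[z/m,(z+1)/m)$ for $0\le z<m$. The set $D$ consists of $0$, $1$ and distinct times $t_{i,z}$, $0\le z\le m$, very close to $i/m^2$. We put $a(t_{i,m},\cdot)=0$.

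Our time partitions consist of $0$, $1$ and one $t_{i,z}$ for each $i$. Taking $z=m$ throughout gives $\Pi'$. For fixed $m$ only finitely many sums occur, and $L$ is continuous. So we may compute the increments of $L$ as if $t_{i,z}=i/m^2$, with an error that is as small as we like in probability.

In each of two cases we shall choose $a$ and $\Pi$ so that $S(a;\Pi)=\sum_{i\ge m^2/2}\xi_i$, where
\begin{equation}\label{xi}
\xi_i\ge0,\qquad(E\xi_i^2)^{1/2}\le C_1W^\beta m^{-2},\qquad\sum_iE\xi_i\ge c_1W^\beta .
\end{equation}
Afterwards we set $a(t_{i,z},\cdot)=0$ whenever $i/m^2$ is within $m^{-2}$ of $F$. For large $m$ this removes at most $2cm^2$ terms. If $c$ is small, it removes at most half of the mean. The Paley--Zygmund inequality then gives (iii). Values of $a$ not specified below are zero.

\medskip\noindent{\bf Case 1}: $\beta=1-2/p-1/r$. Take $W=m$ and $a(t_{i,z},z/m)=\eta:=m^{-2/p-1/r}$ for $z<m$. Then (ii) holds. Use the whole space grid. For $i\ge m^2/2$ choose $t_{i,z}$ if $B_{i/m^2}\in\Sigma_z$ and $\Delta L(I_i\times\Sigma_z)>0$. In all other cases choose $t_{i,m}$.

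Thus $\xi_i=\eta\,\Delta L(I_i\times\Sigma_z)^+$ on $\{B_{i/m^2}\in\Sigma_z\}$, and its $L^2$ norm is at most $C_1\eta/m$. With probability bounded below, $B_{i/m^2}$ lies in the top quarter of some $\Sigma_z$. In that event the conditional mean of $\Delta L(I_i\times\Sigma_z)$ is at least a positive constant times $1/m$, by scaling and the strict decay of the heat kernel. Since $\eta/m=W^\beta m^{-2}$, (\ref{xi}) follows.

\medskip\noindent{\bf Case 2}: $\beta=(r+2\gamma-6)/(6r)$. Take
\[
b=\lceil m^{3\gamma/(r-\gamma)}\rceil,\qquad W=2bm^3,\qquad\eta=W^{-1/r}.
\]
Then $b\eta^\gamma\le C$ and $\eta\sqrt{bm}\asymp W^\beta$. Cut each $\Sigma_z$ into $m$ equal \emph{slots}, and each slot into $b$ equal \emph{boxes}. A box contains $2m$ grid points. We number slots and points from $0$.

Write $i=mi_1+i_2$ with $0\le i_1,i_2<m$. Put $a(t_{i,z},x)=\eta$ if $x$ is point number $i_1$ of a box in slot number $i_2$ of $\Sigma_z$. Each $x$ carries at most one nonzero value, and each time at most $b$. So (ii) holds.

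We say that $i\ge m^2/2$ \emph{visits} slot $i_2$ of $\Sigma_z$ if $B_{i/m^2}\in\Sigma_z$. We call $i$ \emph{good} if it is the first index to visit its slot. Let $\zeta$ be the number of visits to a given slot. About $m/2$ indices can visit it, each with probability of order $1/m$, so $E\zeta\asymp1$. The corresponding times are $1/m$ apart, and the Markov property gives
\[
E\zeta^2\le E\zeta\Big(1+2\sum_{j=1}^m\frac1m\Big(\frac jm\Big)^{-1/2}\Big)\le5E\zeta .
\]
Hence $P(\zeta>0)$ is bounded below. As there are $m^2$ slots, the expected number of good indices is at least a positive constant times $m^2$.

For a good $i$ with $B_{i/m^2}\in\Sigma_z$ choose $t_{i,z}$. For all other $i$ choose $t_{i,m}$. Put into $\pi'$ the last grid point of every box, and continue these points periodically outside $[0,1)$. Next, for each good $i$ and each $x$ with $a(t_{i,z},x)\neq0$, let $y$ be the last point of the box of $x$. Add $x$ to $\pi'$ if $\Delta L(I_i\times(x,y])>0$. No box receives two such points, so for good $i$
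\[
\xi_i=\eta\sum_x\Delta L(I_i\times(x,y])^+ ,
\]
a sum of $b$ terms. For other $i$ we have $\xi_i=0$.

Condition on the path up to time $i/m^2$, which decides whether $i$ is good. The interval $(x,y]$ has length $\asymp(bm^2)^{-1}$ and lies within $1/m$ of $B_{i/m^2}$. The martingale term in (\ref{tan}) has mean zero and $L^2$ norm $\asymp(bm^3)^{-1/2}$. By (\ref{occ}) and the Burkholder--Davis--Gundy inequality, its $L^4$ norm has the same order. By H\"older's inequality, so has the mean of its positive part. The $dx$ term is at most $(bm^2)^{-1}$, which is of smaller order.

Therefore, for good $i$, the conditional mean and the conditional $L^2$ norm of $\xi_i$ are both $\asymp\eta b(bm^3)^{-1/2}\asymp W^\beta m^{-2}$. This proves (\ref{xi}).\epf

\begin{thm}\label{sharp}
Let $p,q\ge1$ and $1\le\gamma<2$, and let $L$ be Brownian local time on $[0,1]$.

(a) If $pq\ge2q+1$ or $pq+2\gamma\ge6$, there is a continuous $g\in\mathcal V(p,q,\gamma)$ such that, with positive probability, $S(g;\Pi)$ does not converge as the mesh tends to zero.

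(b) If $pq>2q+1$ or $pq+2\gamma>6$, one can take $g=\nabla f$ with $f\in C^1$, and such that the $p,q$-variation of $g$ on horizontal and vertical strips tends to zero uniformly with their width. Moreover, with positive probability, the sums are unbounded on the refinements of every partition.
\end{thm}
\pf Let $\phi$ be smooth, even and nonincreasing on $[0,\infty)$, with $\phi(0)=1$ and support $[-1,1]$. Given $a$ from Lemma \ref{array}, put
\[
g_a(s,x)=\sum_{t,y}a(t,y)\,\phi\Big(\frac{s-t}\lambda\Big)\phi\Big(\frac{x-y}\mu\Big),
\]
where $2\lambda$ is less than every gap in $D$ and $\mu\le1/(2W)$. This function is smooth, agrees with $a$ on the grid, and is bounded by $W^{-1/r}$.

For a sum of such bumps in one variable, with disjoint supports, the $p$-variation seminorm is at most a constant times the $\ell^p$ norm of the heights. So by (ii), the $\gamma$-variation of $g_a(s,\cdot)$ is bounded by a constant, and
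\begin{equation}\label{ga2}
\|g_a(\cdot,x')-g_a(\cdot,x)\|_p\le CW^{-1/r}\min\{1,\Lambda(x,x')\}.
\end{equation}
Here $\Lambda(x,x')$ is the sum of the total variations on $[x,x']$ of the $W$ space bumps. It is additive, and $\Lambda(x,x')\le\min\{2W,C|x'-x|/\mu\}$. In particular the $p,q$-variation of $g_a$ is bounded by a constant independent of $W,\lambda,\mu$.

\medskip
(a) We choose $g_k=g_{a_k}$ by induction, with $W_k\ge2W_{k-1}$ and $\mu_k=1/(2W_k)$. For $F$ we take the union of $D_1,\dots,D_{k-1}$ and the time supports of $g_1,\dots,g_{k-1}$. The sums of the smooth function $g_1+\dots+g_{k-1}$ converge by Theorem \ref{main}. So we can take $W_k$ so large that, with probability at least $1-c/2$, any two of these sums with mesh at most $W_k^{-c}$ differ by less than $c/2$. Then we take $\lambda_k$ so small that the time support of $g_k$ misses $F$ and has length less than $c2^{-k}$.

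The function $g=\sum g_k$ is continuous. It satisfies (\ref{ga}) because the time supports are disjoint. Since $r>1$, (\ref{ga2}) gives
\[
\|g(\cdot,x')-g(\cdot,x)\|_p\le C\sum_kW_k^{-1/r}\min\{1,W_k|x'-x|\}\le C|x'-x|^{1/r},
\]
which implies (\ref{pq}).

The functions $g_l$ with $l>k$ vanish at the times of $D_k$. Hence, with probability at least $c/2$, the partitions in (iii) satisfy $S(g;\Pi_k)-S(g;\Pi_k')\ge c/2$. With probability at least $c/2$ this happens for infinitely many $k$.

\medskip
(b) Now $\beta>0$. Take $F=\emptyset$ and $cW_k^\beta\ge4^k$. Having fixed $\lambda_k$, take $\mu_k$ so small that $f_k(s,x)=\int_{-\infty}^xg_k(s,y)dy$ satisfies $|f_k|+|\partial_sf_k|\le1$. For signs $e_k=\pm1$ put
\[
f=\sum_ke_k2^{-k}f_k,\qquad g=\nabla f=\sum_ke_k2^{-k}g_k .
\]
Then $f\in C^1$ and $g\in\mathcal V(p,q,\gamma)$. The assertion about strips holds for smooth functions. It holds for $g$ because the series converges in the $p,q$-variation seminorm.

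Let $N(g)=\sup_\Pi|S(g;\Pi)|$. By continuity this is a supremum over rational partitions, so it is measurable. With probability at least $c$, we have $N(g_k)\ge4^k$ for infinitely many $k$. Fix such a path and such a $k$, and take the signs independent and symmetric. Reversing $e_k$ and using the triangle inequality shows that $N(g)\ge2^k$ with probability at least $1/2$ in the signs. So $N(g)=\infty$ with probability at least $1/2$ in the signs. By Fubini's theorem there is a deterministic choice of signs with $P(N(g)=\infty)\ge c/2$.

It remains to pass to refinements. Adding one space point to a partition changes $S(g;\Pi)$ by at most $4\sup|g|\sup_xL^x_1$. Adding one time point changes it by a sum
\[
\sum_j\big(g(s',x_j)-g(s,x_j)\big)\Delta L((s',s'']\times(x_j,x_{j+1}]).
\]
Brownian local time is H\"older continuous in $x$ of every order below $1/2$, uniformly in time \cite{RY}. Since $\gamma<2$, Young's inequality \cite{Y1} bounds this sum independently of the partition. Only finitely many points of a given partition affect the sums, and inserting them changes all the sums by a bounded amount. So the sums remain unbounded on its refinements.\epf

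\begin{rmk}\label{gap}\rm
Suppose that $2q+1>2pq$ and $pq+2\gamma>6$; for example, $p=\gamma=1$ and $q=5$. Then the function $f$ of Theorem \ref{sharp}(b) satisfies every hypothesis of \cite[Theorem 4.3]{FZ}, including the finite large jump condition. Yet the sums defining the integral there diverge with positive probability, whatever finite sets the partitions are required to contain.

The gap is in the proof of \cite[Theorem 3.1]{FZ}. A uniform bound on the variations of the sections of a function is treated there as equivalent to the existence of one increasing function that controls the increments of all sections. Brownian local time separates these two properties. Every $s\mapsto L_s^x$ is nondecreasing, but $\sum_i\sup_x(L^x_{(i+1)/n}-L^x_{i/n})$ is of order $\sqrt n$.
\end{rmk}

\end{document}
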